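\documentclass[12pt]{article}
\usepackage[a4paper, total={15cm, 21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\PrePer}{\mathrm{PrePer}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the uniform Tits alternative\\ for polarized endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beaumont \cite{Bea25} proved that two endomorphisms of a projective variety with a common polarization and different sets of preperiodic points generate a free semigroup. We reprove this by counting real intervals: a relation of length $n$ would make two of the $2^{n}$ intervals in a certain cover coincide, leaving too little total length. The same count gives his results on uniform exponential growth, without the arithmetic Hodge index theorem.
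\end{abstract}

\section{Introduction}

Throughout, $V$ is a projective variety (irreducible and reduced) over an algebraically closed field $\K$ of any characteristic, and $\End(V)$ is its semigroup of endomorphisms. When do two elements of $\End(V)$ satisfy no relation? For polarized endomorphisms, a single point at which their dynamics differ is enough.\bigskip

Let $\LL$ be an ample line bundle on $V$. We call $f\in\End(V)$ \textit{semi-polarized} by $\LL$ when $f^{*}\LL\cong\LL^{\otimes d_{f}}$ for an integer $d_{f}\geq1$, its \textit{algebraic degree}, and \textit{polarized} when moreover $d_{f}\geq2$. We write $\PrePer(f)\subset V(\K)$ for the set of points with finite forward orbit. Our aim is a simple proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Bea25}}]
\label{free}
If $f_{1},f_{2}\in\End(V)$ are both polarized by $\LL$ and $\PrePer(f_{1})\neq\PrePer(f_{2})$, then the semigroup $\langle f_{1},f_{2}\rangle$ is free of rank $2$.
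\end{theorem}

Bell, Huang, Peng and Tucker \cite{BHPT24} had reached this conclusion for sufficiently high iterates of $f_{1}$ and $f_{2}$. Beaumont's proof, the only one of the full statement that we know, lets the two maps act as contractions on a complete metric space of height functions. It then treats two cases, using a maximal common prefix when the attractor is disconnected and Hausdorff measure when it is connected.

The proof below has one case and takes place on the real line. We attach an interval to each point of $V$, and show that a relation forces the supremum $M\in(0,+\infty)$ of their lengths to satisfy $M\leq(1-2^{-n})M$. No attractor, compactness or measure theory is involved. The only arithmetic input is the standard height function, which both earlier papers also use.

Several ideas are borrowed. The abstract setting of Section \ref{sec1} and its telescoping estimate, which is Tate's, come from \cite[\S3.1]{BHPT24}; see also \cite{CS93,Kaw07}. Comparing the size of a self-similar set with the total size of its pieces is the idea behind the connected case of \cite[Proposition 2.1]{Bea25}. Our identity (\ref{union}) is an elementary substitute for the fact that an attractor is connected when its two pieces meet \cite{BH85,Hat85}. Intervals also serve, as ping-pong sets, in freeness criteria for affine maps and power series \cite{KT22,Hin26}.\bigskip

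We also recover the consequences for growth. Call two elements of a semigroup \textit{independent} when they freely generate a subsemigroup. Given a finite set $F$ of elements, let $F^{\leq n}$ be the set of non-empty products of at most $n$ of them. Let $\Delta(F)\leq+\infty$ be the least $n$ for which $F^{\leq n}$ contains an independent pair, and put $\Sigma(F)=\lim_{n}\frac1n\log\#F^{\leq n}$. For a finitely generated semigroup $S$, set
\[\Delta(S)=\sup_{F}\Delta(F),\qquad\Sigma(S)=\inf_{F}\Sigma(F),\]
over all finite generating sets. \textit{Uniform exponential growth} means $\Sigma(S)>0$. An independent pair in $F^{\leq m}$ yields $2^{n}$ elements of $F^{\leq mn}$, whence
\begin{equation}
\label{entropy}
\Sigma(S)\geq\log(2)/\Delta(S).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{Bea25}}]
\label{uniform}
Let $S\subset\End(V)$ be a finitely generated semigroup whose elements are semi-polarized by $\LL$. If $S$ contains $f_{1},f_{2}$ of algebraic degree at least $2$ with $\PrePer(f_{1})\neq\PrePer(f_{2})$, then $\Delta(S)\leq2$ and $\Sigma(S)\geq\log(2)/2$.
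\end{theorem}

In \cite{Bea25}, this statement requires the Zariski density of preperiodic points \cite{Fak03} and the rigidity theorems of Yuan--Zhang \cite{YZ21} and Carney \cite{Car20}, which rest on the arithmetic Hodge index theorem. We need none of these. The passage to the projective line is then the same as in \cite{Bea25}, and we include it for completeness.

\begin{theorem}[{\cite[Theorem 1.3]{Bea25}}]
\label{line}
In characteristic $0$, a finitely generated semigroup $S\subset\End(\Ps^{1})$ has polynomial growth or satisfies $\Delta(S)<+\infty$. Thus, if its growth is exponential, it is uniformly exponential.
\end{theorem}

\section{A covering lemma for intervals}
\label{sec1}

Consider a non-empty set $X$, two maps $f_{1},f_{2}:X\to X$, two numbers $d_{1},d_{2}\geq2$ and a function $h:X\to\R$ such that, for some constant $C$,
\begin{equation}
\label{hyp}
h\circ f_{1}=d_{1}h\qquad\text{and}\qquad|h\circ f_{2}-d_{2}h|\leq C.
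\end{equation}
A word $w=f_{i_{n}}\cdots f_{i_{1}}$ has length $|w|=n$ and weight $d_{w}=d_{i_{n}}\cdots d_{i_{1}}\geq2^{n}$. It acts on $X$ by composition, rightmost letter first. The empty word is allowed; it has weight $1$ and acts as the identity.

\paragraph{The intervals.} For $x\in X$, define the interval
\[I(x)=\conv\left\{\frac{h(wx)}{d_{w}}\;\middle|\;w\text{ a word}\right\}\subset\R,\]
where $\conv$ denotes the convex hull. By (\ref{hyp}), adding a letter to the left of $w$ changes $h(wx)/d_{w}$ by at most $C/2^{|w|+1}$. Hence $I(x)\subset[h(x)-C,h(x)+C]$, and the lengths $|I(x)|$ have a finite supremum
\[M=\sup_{x\in X}|I(x)|.\]
Sorting words by their rightmost letter gives
\begin{equation}
\label{hull}
I(x)=\conv\left(\frac{I(f_{1}x)}{d_{1}}\cup\frac{I(f_{2}x)}{d_{2}}\right);
\end{equation}
the empty word is accounted for because $h(x)=h(f_{1}x)/d_{1}$.

\begin{proposition}
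\label{cover}
Assume (\ref{hyp}). If $f_{1}$ and $f_{2}$ are surjective and $h\circ f_{2}\neq d_{2}h$, then distinct words define distinct maps of $X$.
\end{proposition}

\begin{proof}
Since $I(x)$ contains $h(x)$ and $h(f_{2}x)/d_{2}$, we have $M>0$. Suppose that two distinct words $p,q$ define the same map.

\paragraph{Step 1.} We first balance the relation. The words $pf_{i}q$ and $qf_{i}p$ define the same map, and have the same length and weight. They are distinct for at least one $i\in\{1,2\}$: otherwise, locating the letter that changes with $i$ would give $|p|=|q|$, and then $p=q$. By surjectivity we may cancel their longest common suffix. This leaves two words
\[u=af_{1},\qquad v=bf_{2}\]
that define the same map, with $|u|=|v|=n$ and $d_{u}=d_{v}$.

\paragraph{Step 2.} For every $x\in X$, the number $h(ux)/d_{u}=h(vx)/d_{v}$ lies in both $I(f_{1}x)/d_{1}$ and $I(f_{2}x)/d_{2}$. The union of two intervals that meet is convex, so (\ref{hull}) becomes
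\begin{equation}
\label{union}
I(x)=\frac{I(f_{1}x)}{d_{1}}\cup\frac{I(f_{2}x)}{d_{2}}.
\end{equation}
As this holds at every point of $X$, we can iterate it $n$ times:
\[I(x)=\bigcup_{|w|=n}\frac{I(wx)}{d_{w}}.\]
Each of these $2^{n}$ intervals has length at most $M/2^{n}$, and those indexed by $u$ and $v$ coincide. Therefore $|I(x)|\leq(2^{n}-1)M/2^{n}$. Taking the supremum over $x$ gives $M\leq(1-2^{-n})M$, which contradicts $0<M<+\infty$.
\end{proof}

\begin{remark}
Although we do not need it, the same count proves \cite[Proposition 2.1]{Bea25}: injective contractions $\alpha_{1},\alpha_{2}$ of a metric space, with distinct fixed points and ratios $c_{1},c_{2}>0$ satisfying $c_{1}+c_{2}\leq1$, are independent. Let $A$ be the orbit of the fixed point of $\alpha_{1}$ under all words. Then $A=\alpha_{1}(A)\cup\alpha_{2}(A)$ and $0<\diam A<+\infty$. Given a relation, Step 1 with cancellation on the left provides words $u=\alpha_{1}a$ and $v=\alpha_{2}b$ of the same length $n$ that define the same map. So $\alpha_{1}(A)$ meets $\alpha_{2}(A)$, and as in Step 2, every function $\varphi:A\to\R$ satisfies
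\[\conv\varphi(A)=\bigcup_{|w|=n,\;w\neq u}\conv\varphi(wA).\]
Applying this to the distance from each point of $A$, we get the contradiction $\diam A\leq((c_{1}+c_{2})^{n}-c_{u})\diam A$, where $c_{u}$ is the product of the ratios of the letters of $u$.
\end{remark}

\section{Proof of the Theorems}
\label{sec2}

\paragraph{Heights.} Suppose that $V$ and $\LL$ are defined over an infinite, finitely generated subfield $K\subset\K$, with algebraic closure $\bar K\subset\K$. When we say that a semi-polarized map $g$ is defined over $K$, we include the isomorphism $g^{*}\LL\cong\LL^{\otimes d_{g}}$. Such a map contracts no curve, because $g^{*}\LL$ is ample. It is therefore finite, and so surjective on $V(\bar K)$.

There is a function $h_{\LL}:V(\bar K)\to\R$ with the following two properties.
\begin{itemize}
\item[]\textbf{Northcott property.} For each $B\in\R$, only finitely many $x\in V(K)$ satisfy $h_{\LL}(x)\leq B$.
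\item[]\textbf{Functoriality.} For each $g$ semi-polarized by $\LL$ and defined over $K$, the function $h_{\LL}\circ g-d_{g}h_{\LL}$ is bounded.
\end{itemize}
One takes Moriwaki's height \cite{Mor00} in characteristic $0$, and the Weil height of a function field over a finite field \cite[\S2.4]{BG06} otherwise; see \cite[\S3.2]{BHPT24} for both cases.

If $f$ is polarized by $\LL$ and defined over $K$, a telescoping sum shows that the \textit{canonical height} $h=\lim_{n}d_{f}^{-n}\,h_{\LL}\circ f^{n}$ exists and that $h-h_{\LL}$ is bounded \cite{CS93}. Thus $h$ has both properties above, and $h\circ f=d_{f}h$. For any polarized $g$ defined over $K$,
\begin{equation}
\label{zero}
h\circ g=d_{g}h\quad\Longrightarrow\quad\PrePer(g)\cap V(K)=\{x\in V(K)\mid h(x)=0\}.
\end{equation}
Indeed, $h(g^{n}x)=d_{g}^{n}h(x)$ takes infinitely many values if $h(x)\neq0$, while if $h(x)=0$ the orbit of $x$ is finite by the Northcott property.

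\begin{proof}[Proof of Theorem \ref{free}]
Pick a point $x$ that is preperiodic for exactly one of the two maps, and a finitely generated field $K\subset\K$ over which $V,\LL,f_{1},f_{2}$ and $x$ are defined. This field is infinite, since $V(K)$ contains an infinite orbit. Let $d_{i}=d_{f_{i}}$ and let $h$ be the canonical height of $f_{1}$. Then (\ref{hyp}) holds on $X=V(\bar K)$. Moreover $h\circ f_{2}\neq d_{2}h$, for otherwise $f_{1}$ and $f_{2}$ would have the same preperiodic points in $V(K)$, by (\ref{zero}). Proposition \ref{cover} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Pick $x$ as above, and a finite generating set $F$ of $S$. Choose $K$ so that $V,\LL,x$ and the elements of $F$ are defined over it. Algebraic degrees are multiplicative, so some $f\in F$ has $d_{f}\geq2$. Let $h$ be its canonical height.

Some $g\in F$ satisfies $h\circ g\neq d_{g}h$. Otherwise $h\circ g=d_{g}h$ would hold for all $g\in S$, in particular for $f_{1}$ and $f_{2}$, and (\ref{zero}) would contradict the choice of $x$. The function
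\[h\circ gf-d_{g}d_{f}h=(h\circ g-d_{g}h)\circ f\]
is then bounded, and it is not identically zero because $f$ is surjective. By Proposition \ref{cover}, $f$ and $gf$ are independent. Hence $\Delta(F)\leq2$ for every $F$, and the bound on $\Sigma(S)$ follows from (\ref{entropy}).
\end{proof}

For the projective line we rely on the same two published results as \cite{Bea25}. Neither was used above.

\begin{theorem}[{\cite[Proposition 4.10]{BHPT24}}]
\label{poly}
Let $S$ be a finitely generated semigroup of non-constant endomorphisms of $\Ps^{1}_{\CC}$, not all of degree $1$. If its elements of degree at least $2$ all have the same preperiodic points, then the growth of $S$ is polynomially bounded.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.3]{BG05}}]
\label{linear}
For a finitely generated field $K$ and an integer $m\geq1$, the numbers $\Delta(F)$ are bounded as $F$ runs over the finite subsets of $\mathrm{GL}_{m}(K)$ generating a group that is not virtually nilpotent.
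\end{theorem}

\begin{proof}[Proof of Theorem \ref{line}]
The semigroup $S$ is defined over a finitely generated field $K$, which we embed in $\CC$. Suppose that its growth is not polynomial.

Let $S'$ be the set of non-constant elements of $S$. If $F$ is a finite generating set of $S$, then $F'=F\cap S'$ generates $S'$. Every constant map in $F^{\leq n}$ can be written $wc$, with $c\in F$ constant and $w\in(F')^{\leq n}\cup\{\mathrm{id}\}$. So the growth of $S'$ is not polynomial either. As $\Delta(S)\leq\Delta(S')$, we may replace $S$ by $S'$.

If $S$ has an element of degree at least $2$, Theorem \ref{poly} shows that Theorem \ref{uniform} applies with $\LL=\mathcal{O}(1)$, and $\Delta(S)\leq2$. If not, $S$ lies in $\mathrm{PGL}_{2}(K)$, which the adjoint representation embeds in $\mathrm{GL}_{3}(K)$. Finitely generated virtually nilpotent groups have polynomial growth \cite{Wol68}, so the group generated by $S$ is not one of them, and Theorem \ref{linear} gives $\Delta(S)<+\infty$. The last assertion follows from (\ref{entropy}).
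\end{proof}

\begin{remark}
The proof of Theorem \ref{uniform} lets one prescribe a member of the independent pair: for \textit{every} $f\in F$ with $d_{f}\geq2$, there is $g\in F$ such that $f$ and $gf$ are independent. The rigidity theorems are avoided because we work with the identity $h\circ g=d_{g}h$, which visibly passes to products, in place of an equality between sets of preperiodic points.
\end{remark}

\end{document}
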